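\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\ccon}{\rightarrowtail}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hPi}{\hat{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic approximation of analytic sets]
{A homological criterion for algebraic approximation of complex analytic sets in Runge domains}
\author{Claude}
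\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complex analytic sets in a Runge domain $\Omega\subset\C^q$ are locally uniform
limits of algebraic sets of the same dimension. In every codimension, and for arbitrary
singularities, the only obstruction is homological. For an irreducible set it is its class in the
rational cohomology of $\Omega$. More precisely, a positive holomorphic chain has zero rational class
if and only if, on each relatively compact subdomain, some multiple of it is a limit of positive
algebraic chains. The multiple cannot be omitted, even for submanifolds. In a Runge domain of an
affine algebraic manifold, a positive chain is a limit of positive algebraic chains with rational
coefficients exactly when its class is algebraic.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Holomorphic functions on a Runge domain are limits of polynomials. The corresponding question for
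zero sets asks which analytic subsets of such a domain are limits of algebraic sets of the same
dimension. For hypersurfaces the answer goes back to Oka's solution of the second Cousin problem: a
divisor with zero cohomology class has a global equation, and that equation can be approximated by
polynomials. (See \cite{De} for approximation of positive $(1,1)$-currents by divisors.) In higher
codimension a set usually needs more equations than its codimension, and perturbing them destroys it.

Much more is known if one settles for branches of algebraic sets, that is, for Nash sets. Nash
approximation of holomorphic maps was established in \cite{DLS} and \cite{Lem}. Building on this,
Adamus and Bilski \cite{AB} proved that every analytic set of pure dimension in a Runge domain is a
limit of Nash sets on each relatively compact subdomain. However, the Zariski closure of a Nash set
may have other branches in the domain, far from the set being approximated. Bilski obtained
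approximation by whole algebraic sets for subsets of $U\times\C^k$ of dimension $\dim U$ with proper
projection onto a Runge domain $U$ \cite{B1}, and for subsets of $\C^q\times\{0\}$ inside $\C^{q+1}$
\cite{B2}. We know of no general criterion in the literature in codimension greater than one.
\medskip

The purpose of this paper is to give such a criterion. An analytic set or chain $Z$ of codimension
$c$ in $\Omega$ has a class $[Z]\in H^{2c}(\Omega;\Q)$, which records its intersection numbers with
the compact $2c$-cycles of $\Omega$. Algebraic subsets of $\C^q$ have zero class. Our first theorem
says that nothing else obstructs approximation. (The notions of convergence are recalled in
Section~\ref{sec:prelim}.)

\begin{theorem}
\label{thm:sets}
Let $\Omega$ be a Runge domain in $\C^q$, and let $X$ be an analytic subset of $\Omega$ of pure
dimension $n=q-c<q$, with irreducible components $X^j$. The following conditions are equivalent:
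\begin{itemize}
\item[(i)] There are algebraic subsets $X_\nu$ of $\C^q$ of pure dimension $n$ such that
$X_\nu\cap\Omega$ converges to $X$ locally uniformly.
\item[(ii)] For every open $\Omega_0\Subset\Omega$ there are positive integers $m_j$ such that the
chain $\sum m_jX^j$ has zero class in $H^{2c}(\Omega_0;\Q)$.
\end{itemize}
In particular, an irreducible $X$ satisfies {\rm(i)} if and only if $[X]=0$ in $H^{2c}(\Omega;\Q)$.
\end{theorem}

A Runge domain in $\C^q$ has no rational cohomology in degrees $\geq q$, by a theorem of Serre
\cite{Se}. Hence in half of the dimensions there is no condition at all.

\begin{corollary}
\label{cor:half}
If $n\leq q/2$, then every analytic set of pure dimension $n$ in a Runge domain of $\C^q$ is a
locally uniform limit of algebraic sets of pure dimension $n$.
\end{corollary}

Theorem~\ref{thm:sets} is derived from a more precise statement, in which multiplicities are kept
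under control.

\begin{theorem}
\label{thm:chains}
Let $\Omega$ be a Runge domain in $\C^q$, and let $Z$ be a positive holomorphic chain of codimension
$c\geq1$ in $\Omega$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $[Z]=0$ in $H^{2c}(\Omega;\Q)$.
\item[(ii)] For every open $\Omega_0\Subset\Omega$ there are an integer $N\geq1$ and positive
algebraic chains $Z_\nu$ in $\C^q$ which converge to $NZ$ on $\Omega_0$ in the sense of holomorphic
chains.
\end{itemize}
\end{theorem}

One cannot always take $N=1$, even if $Z$ is a submanifold whose integral class is zero
(Example~\ref{ex:mult}). We do not determine the least admissible $N$.

The ambient space may be replaced by any affine algebraic manifold $M$. Call a class in
$H^{2c}(M;\Q)$ \emph{algebraic} if it is a rational combination of classes of algebraic subvarieties.

\begin{theorem}
\label{thm:affine}
Let $\Omega$ be a Runge domain in a connected affine algebraic manifold $M$, and let $Z$ be a
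positive holomorphic chain of codimension $c\geq1$ in $\Omega$. The following conditions are
equivalent:
\begin{itemize}
\item[(i)] $[Z]$ is the restriction of an algebraic class on $M$.
\item[(ii)] There are positive algebraic chains $Z_\nu$ in $M$ and integers $N_\nu\geq1$ such that
$Z_\nu/N_\nu$ converges to $Z$ on $\Omega$ in the sense of currents.
\item[(iii)] There is a sequence as in {\rm(ii)} for which, moreover, the supports
$|Z_\nu|\cap\Omega$ converge to $|Z|$ locally uniformly.
\end{itemize}
\end{theorem}

The proof replaces equations by a structure which can be perturbed freely and which, unlike a system
of equations, behaves well under unions. This is a vector bundle $V$ with an endomorphism $A$ and $c$
sections $B$. The locus where the vectors $A^iB$ fail to span $V$ has expected codimension $c$, and
these loci add under direct sums. We show that, after passing to a finite branched cover, a multiple
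of any positive chain is such a locus, and that the Chern character of $V$ is determined by the class
of the chain. If this class vanishes, $V$ can be made trivial. Then $A$ and $B$ are matrices of
holomorphic functions subject to no relations, and the Oka--Weil theorem applies.

Several ingredients are borrowed. The cover in Proposition~\ref{prop:present} is an analytic version
of Quillen's device from the proof of Gersten's conjecture \cite{Qu}. The quadric of
Section~\ref{sec:quadric} is a standard algebraic model of a sphere, and the use of Suslin's theorem
to build vector bundles on it goes back to Mohan Kumar and Nori (see \cite{ADF}). The rank condition
on $(A,B)$ is the Hautus test of control theory \cite{Ha}. Combining the Chern character with
Grauert's Oka principle is the classical way to represent rational classes by analytic cycles
\cite{CG}. Finally, the Nash approximation theorem of \cite{AB} is used in an essential way, but it
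is applied to the cover and not to the given set.
\medskip

Section~\ref{sec:prelim} collects the known facts that we need. The approximating chains are
constructed in Section~\ref{sec:main}. Section~\ref{sec:obstruction} contains the necessity of the
homological conditions, the proof of Theorem~\ref{thm:sets}, and the example.

\section{Preliminaries}
\label{sec:prelim}

All complex spaces are reduced and of pure dimension. The integer $c\geq1$ is fixed throughout.

\subsection{Runge domains and vector bundles}
\label{sec:runge}

A \emph{Runge domain} in an affine algebraic manifold $M$ is a Stein open set $\Omega$, not
necessarily connected, such that the regular functions on $M$ are dense in $\OO(\Omega)$. It is
exhausted by relatively compact Runge domains, and every compact $\OO(M)$-convex set has a basis of
Runge neighbourhoods. Besides Cartan's Theorem~B we use the following facts (see \cite{GR},
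\cite{Fo}).

\begin{itemize}
\item[(R1)] (Oka--Weil) Let $\bar\Pi:\bar P\to M$ be a finite regular map of affine varieties, and
let $U$ be a Runge domain in $M$. Every holomorphic section over $\bar\Pi^{-1}(U)$ of an algebraic
vector bundle on $\bar P$ is a locally uniform limit of regular sections. (The bundle is a direct
summand of a trivial one.)
\item[(R2)] (Grauert \cite{Gr}) On a Stein space, every topological complex vector bundle has a
holomorphic structure, and topologically isomorphic holomorphic bundles are holomorphically
isomorphic.
\item[(R3)] (Docquier--Grauert) A closed submanifold of $\C^r$ is a holomorphic retract of one of its
neighbourhoods.
\end{itemize}

\subsection{Convergence of closed sets and holomorphic chains}
\label{sec:chains}

Closed subsets $X_\nu$ of a manifold $U$ converge \emph{locally uniformly} to a closed set $X$ if
\begin{itemize}
\item[(l1)] each point of $X$ is the limit of a sequence of points $a_\nu\in X_\nu$, and
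\item[(l2)] each compact subset of $U\setminus X$ meets only finitely many $X_\nu$.
\end{itemize}

By a \emph{chain} we mean a positive holomorphic chain: a locally finite sum $Z=\sum m_jZ^j$ of
irreducible analytic sets of the same dimension, with positive integer coefficients. The empty sum is
allowed, and $|Z|=\bigcup Z^j$. An \emph{algebraic chain} is a finite sum of this kind with algebraic
$Z^j$. We write $Z_\nu\ccon Z$ if the integration currents converge weakly. For positive chains this
is equivalent to the convergence in the sense of chains used in \cite{AB} and \cite{Tw2}, and it
implies that $|Z_\nu|$ converges to $|Z|$ locally uniformly (see \cite[\S\S12, 16]{Ch}, \cite{BM}).
Local uniform convergence and weak convergence of positive currents are metrizable, so diagonal
arguments are available.

Let $Z$ have codimension $c$ and let $\gamma\in H_{2c}(U;\Z)$. The intersection number
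$Z\cdot\gamma$ is the integral over $Z$ of a compactly supported closed form. It is therefore
continuous with respect to weak convergence. Since it is an integer, and since every $U_0\Subset U$
lies in a finite polyhedron in $U$, we have
\begin{equation}
\label{eq:class}
Z_\nu\ccon Z\quad\Longrightarrow\quad [Z_\nu]=[Z]\ \text{ in }H^{2c}(U_0;\Q)\text{ for large }\nu .
\end{equation}

\subsection{Pull-backs of chains}
\label{sec:pullback}

Let $F:P\to Y$ be a holomorphic map from a complex space to a manifold, and let $C$ be a chain of
codimension $c$ in $Y$. Every component of $F^{-1}(|C|)$ has codimension at most $c$. If all of them
have codimension $c$, we say that $F^*C$ is \emph{defined}. It is the chain with support
$F^{-1}(|C|)$ obtained by embedding $P$ locally in a manifold $T$ and intersecting the graph of $F$
with $T\times C$. We use the standard rules for proper intersections (\cite[\S12]{Ch}, \cite{Tw2},
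\cite{BM}, \cite[Ch.\,8 and 19]{Fu}).

\begin{itemize}
\item[(P1)] Pull-backs are functorial and associative. They satisfy the projection formula with
respect to direct images under maps which are finite on the supports. In particular, if
$\rho:P'\to P$ is finite of degree $e$ over every component of $P$, and $\dim P'=\dim P$, then
$\rho_*(F\circ\rho)^*C=e\,F^*C$.
\item[(P2)] The class of $F^*C$ in the Borel--Moore homology of $P$ is $F^*[C]\cap[P]$, where $[P]$
is the fundamental class.
\item[(P3)] Suppose that $F^*C$ is defined. If $F_\nu\to F$ locally uniformly on $P$, then on each
relatively compact open set $F_\nu^*C$ is defined for large $\nu$, and $F_\nu^*C\ccon F^*C$. The same
holds for the chains $(F|_{P_\nu})^*C$, if $P_\nu\ccon P$ in a manifold on which $F$ is holomorphic.
\end{itemize}

\subsection{Nash sets}
\label{sec:nash}

An analytic subset of an open set in $\C^q$ is \emph{Nash} if each of its irreducible components is
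contained in an algebraic set of the same dimension (cf. \cite{Tw1}).

\begin{theorem}[{\cite[Thm.\,1.1]{AB}}]
\label{thm:AB}
Let $X$ be an analytic set of pure dimension in a Runge domain $\Omega\subset\C^q$, and let
$\Omega_0\Subset\Omega$ be open. Then $X_\nu\ccon X\cap\Omega_0$ for some Nash subsets $X_\nu$ of
$\Omega_0$ of the same pure dimension.
\end{theorem}

\subsection{Almost proper maps}

A continuous map is \emph{almost proper} if the connected components of the inverse images of compact
sets are compact.

\begin{theorem}[{Bishop \cite{Bis}; see \cite[Ch.\,VII, Sect.\,C]{GR}}]
\label{thm:bishop}
If $X$ is a Stein space of dimension $n$, then the almost proper maps are dense in $\OO(X)^n$.
\end{theorem}

\subsection{Unimodular rows and a quadric}
\label{sec:quadric}

\begin{theorem}[Suslin \cite{Su}]
\label{thm:suslin}
If $a_0,\dots,a_c$ generate the unit ideal of a commutative ring, then
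$(a_0,a_1,a_2^2,\dots,a_c^c)$ is the top row of an invertible matrix over that ring.
\end{theorem}

Put
\[
Q=\Big\{(x,y,\tau)\in\C^c\times\C^c\times\C:\ \sum_{i=1}^c x_iy_i=\tau(1-\tau)\Big\},
\qquad Q_0=\{x=0,\ \tau=0\}.
\]
Then $Q$ is a smooth affine quadric, and $Q_0\cong\C^c$ is a submanifold of codimension $c$. Near
$Q_0$, the functions $x_1,\dots,x_c$ generate the ideal of $Q_0$. The quadric deformation retracts
onto the $2c$-sphere $\{y=\bar x,\ \tau\in\R\}$, which meets $Q_0$ transversally at a single point.
Hence the rational cohomology of $Q$ is spanned by $1$ and $[Q_0]$.

\section{Approximation of analytic chains by algebraic chains}
\label{sec:main}

Let $U$ be an open subset of a connected affine algebraic manifold $M$. A \emph{cover} of $U$ is a
finite holomorphic map $\Pi:P\to U$, where $P$ is a complex space with $\dim P=\dim U$, which has the
same degree $d\geq1$ over all components of $U$. The space $P$ may be singular and disconnected. It
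is Stein if $U$ is. The cover is \emph{algebraic} if it is the restriction to $\bar\Pi^{-1}(U)$ of a
finite regular map $\bar\Pi:\bar P\to M$ of affine varieties of the same dimension.

We first show that the singularities of a chain can be moved into a cover.

\begin{proposition}
\label{prop:present}
Let $Z$ be a chain of codimension $c$ in a Runge domain $\Omega\subset\C^q$, and let
$U\Subset\Omega$ be a Stein open set. Then there are a cover $\Pi:P\to U$ and a holomorphic map
$\sigma:P\to Q$ such that $Z=\Pi_*\sigma^*Q_0$ on $U$.
\end{proposition}

\begin{proof}
Only finitely many components of $Z$ meet $U$. If none does, take $P=U$ and a constant $\sigma$ with
value outside $Q_0$. Taking disjoint unions of covers, we may therefore assume that $Z$ is an
irreducible analytic set $X$ which meets $U$. Let $n=q-c$ and write
$z=(z',z'')\in\C^n\times\C^c$.

The restriction map $\OO(\Omega)\to\OO(X)$ is surjective, hence open. By
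Theorem~\ref{thm:bishop}, there is $h\in\OO(\Omega)^n$ such that $h|_X$ is almost proper and $h$ is
as close to $z'$ as we please on a fixed neighbourhood of $\overline U$. We can thus assume that
$z\mapsto(h(z),z'')$ maps $U$ biholomorphically onto an open set. Choose a ball $\Delta\subset\C^n$
containing $h(\overline U)$. Let $G$ be the union of the finitely many connected components of
$X\cap h^{-1}(\Delta)$ which meet $\overline U$. Then $G$ is relatively compact in $X$ and closed in
$h^{-1}(\Delta)$. So $h:G\to\Delta$ is proper, and hence finite. Put
\[
P=\{(z,g)\in U\times G:\ h(z)=h(g)\},\qquad \Pi(z,g)=z .
\]
The map $(z,g)\mapsto(g,z'')$ identifies $P$ with an open subset of $G\times\C^c$. Thus $P$ has pure
dimension $q$, and $\Pi$ is a cover.

Consider $x=z''-g'':P\to\C^c$. Its zero set $\Gamma$ is the part of the graph of $g\mapsto g''$ which
lies in $P$. In particular, $x_1,\dots,x_c$ generate the full ideal sheaf of $\Gamma$. The diagonal
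$D=\{z=g\}$ is closed in $\Gamma$. It is also open in $\Gamma$, because the injectivity of $(h,z'')$
on $U$ gives $D=\Gamma\cap\{g\in U\}$. By Theorem~B there is $\tau\in\OO(P)$ equal to $0$ on $D$ and
to $1$ on $\Gamma\setminus D$, and there are $y_i\in\OO(P)$ with $\tau(1-\tau)=\sum x_iy_i$. The map
$\sigma=(x,y,\tau)$ takes values in $Q$, and $\sigma^*Q_0=D$ with multiplicity one. Finally, $\Pi$
maps $D$ isomorphically onto $X\cap U$.
\end{proof}

Next we replace covers by algebraic ones. The extra branches of a Zariski closure do no harm here,
since they can be made to carry the zero chain.

\begin{proposition}
\label{prop:algcover}
Let $\Pi:P\to\Omega$ be a cover of a Runge domain in $\C^q$. Let $C$ be a chain of codimension $c$ in
a closed submanifold $Y$ of $\C^r$, and let $F:P\to Y$ be a holomorphic map such that $F^*C$ is
defined. Then, for every open $U\Subset\Omega$, there are algebraic covers $\Pi_\nu:P_\nu\to U$ and
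holomorphic maps $F_\nu:P_\nu\to Y$ such that
\[
(\Pi_\nu)_*F_\nu^*C\ccon\Pi_*F^*C\quad\text{on }U .
\]
\end{proposition}

\begin{proof}
Replacing $\Omega$ by a relatively compact Runge domain which contains $\overline U$, we may assume
that $P$ is a closed analytic subset of $\Omega\times\C^k$, that $P\subset\Omega\times\Delta$ where
$\Delta$ is the unit polydisc, and that $\Pi$ is the projection. By Theorem~B and (R3), $F$ extends
to a holomorphic map from a neighbourhood of $P$ into $Y$.

Choose open sets $U\Subset\Omega_2\Subset\Omega_1\Subset\Omega$, where $\Omega_2$ has finitely many
components. By Theorem~\ref{thm:AB}, $P$ is a limit of $q$-dimensional Nash sets in
$\Omega_1\times3\Delta$. Let $P'_\nu$ be their intersections with $\Omega_2\times\Delta$. For large
$\nu$, (l2) shows that $P'_\nu$ is proper over $\Omega_2$ and lies in the domain of $F$. By (P3), the
direct images of $(F|_{P'_\nu})^*C$ are defined on $U$ and converge there to $\Pi_*F^*C$.

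Fix $\nu$, and let $E$ be one of the finitely many irreducible components of $P'_\nu$. Its Zariski
closure $E^{\mathrm{zar}}$ is irreducible of dimension $q$ and dominates $\C^q$. Let
$\bar P_E\to\C^q$ be the normalization of $\C^q$ in the function field of $E^{\mathrm{zar}}$. This is
a finite regular map. Over the complement of an algebraic hypersurface $H\subset\C^q$, both
$\bar P_E$ and $E^{\mathrm{zar}}$ are unbranched coverings, and they are isomorphic. The part of $E$
over $\Omega_2\setminus H$ is open and closed in the restriction of this covering to
$\Omega_2\setminus H$. Since $\bar P_E$ is normal, the closure of that part in $\bar P_E|_{\Omega_2}$
is an open and closed subset $E'$ of $\bar P_E|_{\Omega_2}$. The bounded fibre coordinates extend
holomorphically to $E'$, and give a finite map $E'\to E$ of degree one over $\Omega_2$.

Let $P_\nu$ be the restriction to $U$ of the disjoint union of the $\bar P_E$. Define $F_\nu$ on each
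$E'$ as the composition of $E'\to E$ with $F$. On the rest of $P_\nu$, let $F_\nu$ be a constant with
value outside $|C|$. By (P1), $(\Pi_\nu)_*F_\n^{\vphantom{*}}{}^{\!\!*}C$ is the direct image of
$(F|_{P'_\nu})^*C$.
\end{proof}
\medskip

We now introduce the structure that will take the place of equations. A \emph{system} on a complex
space $P$ is a triple $S=(V,A,B)$, where $V$ is a holomorphic vector bundle of constant rank, and
$A:V\to V$ and $B:\OO^c\to V$ are holomorphic bundle maps.

Let $R_k$ be the variety of $k\times(k+c)$ matrices of rank less than $k$. It is irreducible of
codimension $c+1$. Let $Y_k$ be the vector space of pairs $(A,B)$ of matrices of sizes $k\times k$
and $k\times c$. The set
\[
\{(A,B,t)\in Y_k\times\C:\ (t-A,\,B)\in R_k\}
\]
is the inverse image of $R_k$ under a linear surjection. It is finite over $Y_k$, because $t$ has to
be an eigenvalue of $A$. Its direct image $\UU_k$ is an algebraic chain of codimension $c$ in $Y_k$,
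invariant under changes of basis in $\C^k$. For a system $S$ of rank $k$ we put, in local frames of
$V$,
\[
u(S)=(A,B)^*\,\UU_k ,
\]
whenever this pull-back is defined. By (P1), $u(S)$ is the direct image under $P\times\C\to P$ of the
chain $(t-A,B)^*R_k$.

The \emph{sum} $S_1\oplus S_2$ of two systems consists of $V_1\oplus V_2$, the endomorphism
$A_1\oplus A_2$, and the map $\OO^c\to V_1\oplus V_2$ with components $B_1,B_2$.

\begin{lemma}
\label{lem:sum}
Suppose that $u(S_1)$ and $u(S_2)$ are defined, and that $A_1$ and $A_2$ have no common eigenvalue at
any point of $P$. Then $u(S_1\oplus S_2)=u(S_1)+u(S_2)$.
\end{lemma}

\begin{proof}
Near any point of $P\times\C$ one of the maps $t-A_i$, say $t-A_2$, is invertible. There, holomorphic
column operations transform
\[
\begin{pmatrix}t-A_1&0&B_1\\0&t-A_2&B_2\end{pmatrix}
\qquad\text{into}\qquad
\begin{pmatrix}t-A_1&B_1&0\\0&0&I\end{pmatrix}.
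\]
Such operations do not affect the pull-back of $R_{k_1+k_2}$, where $k_i=\rk V_i$. Moreover, the map
$L\mapsto L\oplus I$ pulls $R_{k_1+k_2}$ back to $R_{k_1}$. So near our point the chain of the sum
equals that of $S_1$, while the chain of $S_2$ is zero. It remains to take direct images.
\end{proof}

\begin{lemma}
\label{lem:runge}
Let $U$ be a Runge domain in $M$, let $\Pi:P\to U$ be an algebraic cover, and let $W$ be an algebraic
vector bundle on $M$. If $S$ is a system on the bundle $\Pi^*W$ and $u(S)$ is defined, then
$\Pi_*u(S)$ is a limit on $U$ of algebraic chains in $M$.
\end{lemma}

\begin{proof}
Let $\bar\Pi:\bar P\to M$ be a finite regular map extending $\Pi$. The pair $(A,B)$ is a holomorphic
section over $P$ of the algebraic bundle $\mathcal E=\bar\Pi^*(\operatorname{End}W\oplus W^{\oplus c})$.
By (R1), it is a limit of regular sections $s_\nu$. Let $H$ be a finite-dimensional space of regular
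sections which spans every fibre of $\mathcal E$. The set
\[
\{(p,\eta)\in\bar P\times H:\ s_\nu(p)+\eta(p)\in|\UU_k|\},\qquad k=\rk W,
\]
has codimension $c$. Hence, after adding to $s_\nu$ a small generic $\eta$, we may assume that
$u(s_\nu)$ is defined on all of $\bar P$. The chains $\bar\Pi_*u(s_\nu)$ are algebraic, and they
converge to $\Pi_*u(S)$ by (P3).
\end{proof}

The next proposition links systems with Proposition~\ref{prop:present}.

\begin{proposition}
\label{prop:model}
There is a system $S_0=(V_0,A_0,B_0)$ on $Q$ such that $A_0$ is nilpotent and $u(S_0)=\mu\,Q_0$ for
some integer $\mu\geq1$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of regular functions on $Q$, and put $f=t(t+1)\in\Lambda[t]$. The identity
\[
f=(t+\tau)(t+1-\tau)-\sum x_iy_i
\]
shows that $t+\tau,x_1,\dots,x_c$ generate the unit ideal of $\Lambda[t][1/f]$. By
Theorem~\ref{thm:suslin}, the row
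\[
(t+\tau,\ x_1,\ x_2^2,\ \dots,\ x_c^c)
\]
is the top row of a matrix of determinant one over that ring. Multiplying the other rows by a power
of $f$, we obtain a square matrix $g$ over $\Lambda[t]$ with the same top row and with $\det g=f^e$.
Here $e\geq1$, because the top row vanishes on $Q_0\times\{0\}$.

Let $\mathcal M$ be the cokernel of $g:\Lambda[t]^{c+1}\to\Lambda[t]^{c+1}$, and let
$b_0,\dots,b_c\in\mathcal M$ be the images of the standard basis. The monic polynomial $f^e$
annihilates $\mathcal M$, so $\mathcal M$ is finitely generated over $\Lambda$. Its fibre at any
point of $Q$ has dimension $\deg\det g=2e$. Hence $\mathcal M$ is a projective $\Lambda$-module.
Since $t^e$ and $(t+1)^e$ generate the unit ideal, $V_0=\mathcal M/t^e\mathcal M$ is a direct summand
of $\mathcal M$, and we regard it as a vector bundle on $Q$. Let $A_0$ be multiplication by $t$, and
let $B_0$ be given by the images of $b_1,\dots,b_c$.

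Clearly $A_0^e=0$. The cokernel of $(t-A_0,B_0)$ on $Q\times\C$ is the quotient of $V_0$ by the
$\Lambda[t]$-submodule generated by $b_1,\dots,b_c$. By the form of the top row of $g$, this quotient
is
\[
\Lambda[t]\big/(t^e,\ t+\tau,\ x_1,\ x_2^2,\ \dots,\ x_c^c).
\]
Its support is $Q_0\times\{0\}$. Thus $u(S_0)$ is defined, and its support is the irreducible set
$Q_0$.
\end{proof}

The homological hypothesis enters only in the following statement.

\begin{proposition}
\label{prop:key}
Let $U$ be a Runge domain in $M$, let $\Pi:P\to U$ be a cover, and let $Z=\Pi_*\sigma^*Q_0$ for a
holomorphic map $\sigma:P\to Q$. Suppose that $[Z]=\alpha|_U$ for an algebraic class $\alpha$ on $M$.
Then, for every Runge domain $U_0\Subset U$, there are a cover $\hPi:\hP\to U_0$, an algebraic vector
bundle $W$ on $M$, a system $S$ on the bundle $\hPi^*W$, and an integer $N\geq1$, such that
\[
\hPi_*u(S)=NZ\quad\text{on }U_0 .
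\]
If $\Pi$ is algebraic, then so is $\hPi$. If $\alpha=0$, then $W$ can be taken trivial.
\end{proposition}

\begin{proof}
We construct $\hP$ over all of $U$, and restrict it to $U_0$ in Step~3.

\subsection*{Step 1: ordering the fibres}
Let $d$ be the degree of $\Pi$. Off a nowhere dense analytic subset of $U$, the map $\Pi$ is an
unbranched covering. Let $\hP\subset P^d$ be the closure of the set of all orderings
$(p_1,\dots,p_d)$ of the fibres of this covering. It is a union of irreducible components of the
$d$-fold fibre product of $P$ over $U$. The natural map $\hPi:\hP\to U$ is a cover of degree $d!$,
and it is algebraic if $\Pi$ is.

The symmetric group $\mathfrak S_d$ acts on $\hP$. In a point of $\hP$ over $z\in U$, each
$p\in\Pi^{-1}(z)$ occurs as many times as the local degree of $\Pi$ at $p$, which is well defined
because $U$ is a manifold. So every fibre of $\hPi$ is a single orbit, and $\hP/\mathfrak S_d$ is
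homeomorphic to $U$.

Put $\sigma_i=\sigma\circ\pr_i:\hP\to Q$. Each projection $\pr_i:\hP\to P$ is finite of degree
$(d-1)!$. Hence $\sigma_i^*Q_0$ is defined, and (P1) gives
\begin{equation}
\label{eq:push}
\hPi_*\sum_{i=1}^d\sigma_i^*Q_0=d!\,Z .
\end{equation}

\subsection*{Step 2: the cohomology class}
We claim that
\begin{equation}
\label{eq:pull}
\sum_{i=1}^d\sigma_i^*[Q_0]=\hPi^*[Z]\quad\text{in }H^{2c}(\hP;\Q).
\end{equation}
The left side is $\mathfrak S_d$-invariant. The rational cohomology of a quotient by a finite group
is the invariant part of the rational cohomology \cite[Ch.\,II, \S19]{Br}. So the left side equals
$\hPi^*\beta$ for some $\beta\in H^{2c}(U;\Q)$. Take the cap product with $[\hP]$ and push it forward
to the Borel--Moore homology of $U$. By (P2) and \eqref{eq:push}, the result is the class of $d!\,Z$.
By the projection formula, it is also $d!\,\beta\cap[U]$. Poincar\'e duality on $U$ now gives
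$\beta=[Z]$.

\subsection*{Step 3: the bundle}
Let $S_0=(V_0,A_0,B_0)$ be as in Proposition~\ref{prop:model}. By Section~\ref{sec:quadric},
$\ch V_0=\rk V_0+\ell\,[Q_0]$ for some $\ell\in\Q$. In view of \eqref{eq:pull}, the bundle
$V=\bigoplus_i\sigma_i^*V_0$ on $\hP$ satisfies
\[
\ch V=\rk V+\ell\,\hPi^*\alpha .
\]
The Chern character maps the Grothendieck group of algebraic vector bundles on $M$, tensored with
$\Q$, onto the rational Chow ring \cite[Ex.\,15.2.16]{Fu}. As $M$ is affine, every element of this
group is the difference of a bundle and a trivial bundle. Hence there are an integer $j_1\geq1$ and
an algebraic bundle $W_1$ on $M$ with $\ch W_1=\rk W_1+j_1\ell\alpha$. If $\alpha=0$, we take $W_1$
trivial.

The set $\hPi^{-1}(U_0)$ lies in a finite subcomplex $L$ of a triangulation of $\hP$. The kernel of
the Chern character on the topological $K$-group of $L$ is finite. Therefore there are $j_2\geq1$ and
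$a,b\geq0$ such that, with $j=j_1j_2$ and $W=W_1^{\oplus j_2}\oplus\OO^b$, we have
\begin{equation}
\label{eq:iso}
V^{\oplus j}\oplus\OO^a\cong\hPi^*W
\end{equation}
topologically on $L$. By (R2), the isomorphism can be chosen holomorphic on the Stein space
$\hPi^{-1}(U_0)$.

\subsection*{Step 4: the system}
Choose pairwise distinct complex numbers $\lambda_{il}$ ($1\leq i\leq d$, $1\leq l\leq j$) and
$\kappa_1,\dots,\kappa_a$. Put
\[
S=\bigoplus_{i,l}\sigma_i^*(V_0,\ A_0+\lambda_{il},\ B_0)\ \oplus\
\bigoplus_{s=1}^a\big(\OO,\ \kappa_s,\ (1,0,\dots,0)\big).
\]
Adding a constant to the endomorphism does not change the chain of a system. So the summands in the
first group have chains $\mu\,\sigma_i^*Q_0$, and those in the second group have the zero chain.
Since $A_0$ is nilpotent, each summand has a single constant eigenvalue, and these are distinct. By
Lemma~\ref{lem:sum} and \eqref{eq:push},
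\[
\hPi_*u(S)=j\mu\,\hPi_*\sum_i\sigma_i^*Q_0=j\mu\,d!\,Z .
\]
Over $U_0$, the isomorphism \eqref{eq:iso} turns $S$ into a system on $\hPi^*W$.
\end{proof}
\medskip

We can now construct the approximations. The two proofs below use
Propositions~\ref{prop:algcover} and~\ref{prop:key} in opposite orders. The first order keeps $N$
fixed along the sequence, and the second allows a nonzero class.

\subsubsection*{Proof of Theorem~\ref{thm:chains}, {\rm(i)}$\Rightarrow${\rm(ii)}}
Choose Runge domains $\Omega_1,\Omega_2,\Omega_3$ with
$\Omega_0\subset\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$. By
Proposition~\ref{prop:present}, $Z=\Pi_*\sigma^*Q_0$ on $\Omega_3$. Apply
Proposition~\ref{prop:key} with $\alpha=0$. We get an integer $N$, a cover $\hPi:\hP\to\Omega_2$, and
a system on a trivial bundle, that is, a holomorphic map $F:\hP\to Y_k$, such that
\[
NZ=\hPi_*F^*\UU_k\quad\text{on }\Omega_2 .
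\]
By Proposition~\ref{prop:algcover}, there are algebraic covers $\Pi_\nu:P_\nu\to\Omega_1$ and maps
$F_\nu:P_\nu\to Y_k$ with $(\Pi_\nu)_*F_\nu^*\UU_k\ccon NZ$ on $\Omega_1$. Each $F_\nu$ is a system
on a trivial bundle. By Lemma~\ref{lem:runge}, each chain $(\Pi_\nu)_*F_\nu^*\UU_k$ is a limit of
algebraic chains on $\Omega_1$. A diagonal sequence has the required property. \qed

\subsubsection*{Proof of Theorem~\ref{thm:affine}, {\rm(i)}$\Rightarrow${\rm(iii)}}
By a diagonal argument, it suffices to find the approximations on some neighbourhood of a given
compact $\OO(M)$-convex set $K\subset\Omega$. Embed $M$ as a closed algebraic submanifold of $\C^m$.
Then $K$ is polynomially convex. Let $\pi$ be a holomorphic retraction onto $M$ as in (R3). It is a
submersion near $M$. So $\tilde Z=\pi^*Z$ is a chain of codimension $c$ in a Runge neighbourhood of
$K$ in $\C^m$, and $\tilde Z\cdot M=Z$ there.

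Propositions~\ref{prop:present} and~\ref{prop:algcover} give a Runge neighbourhood $U'$ of $K$ in
$\C^m$, finite regular maps $\bar\Pi_\nu:\bar P_\nu\to\C^m$, and holomorphic maps
$\sigma_\nu:\bar\Pi_\nu^{-1}(U')\to Q$, such that
\[
\tilde Z_\nu:=(\bar\Pi_\nu)_*\sigma_\nu^*Q_0\ccon\tilde Z\quad\text{on }U' .
\]
Shrink $U'$ and discard finitely many $\nu$. By (P3) and \eqref{eq:class}, we may then assume that on
the Runge domain $U=U'\cap M$ of $M$ the chains $Z'_\nu=\tilde Z_\nu\cdot M$ are defined, converge to
$Z$, and satisfy $[Z'_\nu]=[Z]$.

Let $P_\nu$ be the disjoint union of the components of the algebraic chain $\bar\Pi_\nu^*M$, each
repeated according to its multiplicity. It defines an algebraic cover $\Pi_\nu$ of $U$. By (P1), we
have $Z'_\nu=(\Pi_\nu)_*(\sigma_\nu|_{P_\nu})^*Q_0$, since both sides are the direct image of
$(\bar\Pi_\nu,\sigma_\nu)^*(M\times Q_0)$.

Fix a Runge domain $U_0$ with $K\subset U_0\Subset U$. By Proposition~\ref{prop:key} and
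Lemma~\ref{lem:runge}, for every $\nu$ some multiple $N_\nu Z'_\nu$ is a limit of algebraic chains on
$U_0$. Choose such an algebraic chain $Z_\nu$ so close to $N_\nu Z'_\nu$ that $Z_\nu/N_\nu$ is within
$1/\nu$ of $Z'_\nu$, and $|Z_\nu|$ is within $1/\nu$ of $|Z'_\nu|$, for fixed metrics defining the
two kinds of convergence on $U_0$. Then $Z_\nu/N_\nu\to Z$ and $|Z_\nu|\to|Z|$ on $U_0$. \qed

\section{Topological obstruction to algebraic approximation}
\label{sec:obstruction}

For chains, the necessity of the homological conditions is immediate.

\subsubsection*{End of the proofs of Theorems~\ref{thm:chains} and~\ref{thm:affine}}
Assume (ii) of Theorem~\ref{thm:chains}. Any $\gamma\in H_{2c}(\Omega;\Z)$ is represented in some
$\Omega_0\Subset\Omega$, and $NZ\cdot\gamma=\lim Z_\nu\cdot\gamma=0$ because $H^{2c}(\C^q;\Z)=0$.
Hence $[Z]=0$.

In Theorem~\ref{thm:affine}, the implication (iii)$\Rightarrow$(ii) is trivial. Assume (ii). The
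restrictions of algebraic classes form a finite-dimensional subspace $\mathcal A$ of
$H^{2c}(\Omega;\Q)$, which is the dual of $H_{2c}(\Omega;\Q)$. If $\gamma$ is annihilated by
$\mathcal A$, then $Z\cdot\gamma=\lim Z_\nu\cdot\gamma/N_\nu=0$. Therefore $[Z]\in\mathcal A$. \qed
\medskip

Local uniform convergence gives no control of volumes, so the necessity in Theorem~\ref{thm:sets}
needs a separate argument.

\subsubsection*{Proof of Theorem~\ref{thm:sets}}
Assume (ii), and exhaust $\Omega$ by Runge domains $\Omega_1\Subset\Omega_2\Subset\cdots$. For each
$l$ there is a chain with support $X\cap\Omega_{l+1}$ and zero class in $\Omega_{l+1}$. By
Theorem~\ref{thm:chains}, a multiple of it is a limit of algebraic chains on $\Omega_l$. Their
supports converge to $X\cap\Omega_l$ locally uniformly, and a diagonal sequence satisfies (i).

Conversely, assume (i) and fix an open $\Omega_0\Subset\Omega$. Only finitely many $X^j$ meet
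$\Omega_0$, and we consider only these indices $j$. Choose a compact polyhedron $L\subset\Omega$
whose interior $\Omega'$ contains $\overline{\Omega}_0$, and so large that each $X^j\cap\Omega_0$
lies in a single irreducible component $E^j$ of $X\cap\Omega'$. This is possible because the points
of $X^j$ which are regular on $X$ form a connected set. Indeed, take an open set between $\Omega_0$
and $\Omega$, relatively compact in $\Omega$ and containing $\overline{\Omega}_0$. Finitely many
components of the trace of $X^j$ on it meet $\Omega_0$, and it suffices that $\Omega'$ contain this
open set together with arcs of regular points joining those components.

Around a regular point of $X$ on $E^j$, choose a coordinate polydisc
$\Delta'_j\times\Delta''_j\Subset\Omega'$, with $\Delta'_j\subset\C^n$ and $\Delta''_j\subset\C^c$,
near whose closure $X$ is given by $z''=0$. Triangulate $L$ so that $X\cap L$ is a subcomplex.
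Removing a thin regular neighbourhood of this subcomplex, we obtain a compact deformation retract
$L'$ of $L\setminus X$ which contains all the sets $\overline{\Delta'_j}\times\partial\Delta''_j$.
By (l1) and (l2), we can fix $\nu$ such that $X_\nu$ misses $L'$ and meets every
$\Delta'_j\times\Delta''_j$.

The class of $X_\nu$ with supports in $X_\nu$ now determines an element
\[
\xi\in H^{2c}(L,L';\Z)=H^{2c}(L,L\setminus X;\Z).
\]
Its image in $H^{2c}(L;\Z)$ is zero, being the restriction of a class on $\C^q$. By duality,
$H^{2c}(\Omega',\Omega'\setminus X;\Z)$ is the top Borel--Moore homology group of $X\cap\Omega'$. So
the restriction of $\xi$ to $\Omega'$ is the class of an integer combination of the irreducible
components of $X\cap\Omega'$. The coefficient $m_j$ of $E^j$ is the intersection number of $X_\nu$
with $\{0\}\times\Delta''_j$. It equals the degree of the proper projection
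\[
X_\nu\cap(\Delta'_j\times\Delta''_j)\to\Delta'_j ,
\]
and so it is positive. The components other than the $E^j$ do not meet $\Omega_0$. Thus
$\sum m_jX^j$ has zero class in $\Omega_0$, which is (ii).

For irreducible $X$, condition (ii) says that $X$ has zero intersection number with every compact
$2c$-cycle in $\Omega$. This gives the last assertion. \qed
\medskip

The next example shows that the integer $N$ in Theorem~\ref{thm:chains} is needed. The obstruction is
a characteristic number, like the cobordism obstructions to algebraic approximation in real geometry
(see \cite{Be}).

\begin{example}
\label{ex:mult}
Let $S\subset\R^7\subset\C^7$ be the unit $6$-sphere, and let $\Sigma\subset S$ be a round
$2$-sphere, which we identify with the Riemann sphere. The normal bundle of $\Sigma$ in $S$ is
trivial of real rank four. It is therefore isomorphic, as a real bundle, to the complex bundle
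$E=T\Sigma\oplus\C$, for which $c_1(E)[\Sigma]=2$. By (R2), extend $E$ to a holomorphic bundle on a
Stein tubular neighbourhood $O$ of $\Sigma$ in $\C^7$.

On a compact neighbourhood $D\subset O$ of $\Sigma$ in $S$, the bundle $E$ has a smooth section which
is transverse to zero and vanishes exactly on $\Sigma$. Since $D\subset\R^7$ and $E$ is a direct
summand of a trivial bundle, this section is a $C^1$ limit on $D$ of holomorphic sections over $O$.
Take a close approximation. Its zeros near $D$ form a closed complex submanifold $X$ of codimension
two in a thin tubular neighbourhood $T$ of $S$. The normal bundle of $X$ is $E|_X$, and $X$ meets $S$
transversally along a sphere isotopic to $\Sigma$. As $S$ is polynomially convex, there is a Runge
domain $\Omega$ with $S\subset\Omega\subset T$. The integral class of $X\cap\Omega$ is zero, because
$H^4(T;\Z)=0$.

Suppose that algebraic chains $Z_\nu$ converge to $X$, with multiplicity one, in a neighbourhood of
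$S$. A one-sheeted branched covering of a polydisc is a graph. Hence, for large $\nu$ and near $S$,
the set $|Z_\nu|$ is a submanifold $C^1$-close to $X$. Let $\rho:Y\to\C^7$ be the proper map given by
a resolution of $|Z_\nu|$ which is an isomorphism over the regular locus. The class $\rho_*c_1(Y)$
lies in $H^6(\C^7;\Z)=0$. On the other hand, its value on $S$ is the value of $c_1(Y)$ on the sphere
$|Z_\nu|\cap S$, which is $\pm c_1(E)[\Sigma]=\pm2$. This is a contradiction.

So $X\cap\Omega$ is a locally uniform limit of algebraic sets, by Theorem~\ref{thm:sets}, but it is
not their limit in the sense of chains.
\end{example}

\begin{remark}
Every class $\alpha\in H^{2c}(M;\Q)$ on a connected affine algebraic manifold $M$ has a positive
multiple which is the class of a positive holomorphic chain in $M$, namely of a degeneracy locus of
sections of a holomorphic vector bundle (see \cite{CG}). By Theorem~\ref{thm:affine} with $\Omega=M$,
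the class $\alpha$ is algebraic if and only if one, and then every, such chain is a weak limit of
positive algebraic chains with rational coefficients. Thus, on an affine manifold, deciding which
analytic cycles admit algebraic approximation is the same problem as deciding which rational
cohomology classes are algebraic.
\end{remark}

\end{document}
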